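\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}

\newcommand{\Brnr}{\operatorname{Br}_{nr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem*{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\bf Irreducible symplectic varieties with a Lagrangian fibration over a non-rational base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\geq 7$ such that $n+1$ is divisible by $4$ or by $9$, a $\Q$-factorial terminal irreducible symplectic variety of dimension $2n$ is constructed, with a Lagrangian fibration whose base is unirational but not stably rational.
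The examples come from finite quotients of generalized Kummer varieties, of relative Jacobians on the Fermat quartic, and of relative Prym varieties on a bielliptic surface.
The obstruction is the unramified Brauer group of the base.
\end{abstract}

\section*{Introduction}

All varieties are defined over the complex numbers.

A normal variety is symplectic if its smooth locus carries a symplectic form which extends holomorphically to a resolution \cite{B3}.
A projective symplectic variety is irreducible symplectic if, on each of its finite covers \'etale in codimension 1, the pullback of this form generates the algebra of reflexive forms \cite{GKP}.
These varieties are the symplectic factors of the singular Beauville-Bogomolov decomposition \cite{HP}.
A Lagrangian fibration on such a variety $X$ is a morphism with connected fibers onto a normal projective variety $B$, whose general fiber is Lagrangian.

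Determining $B$ is one of the basic problems of the theory.
For smooth $X$ of dimension $2n$, its study began with Matsushita \cite{Ma1}.
Hwang proved that $B\cong\P^n$ if $B$ is smooth \cite{Hw}, and Huybrechts and Xu removed this hypothesis for $n=2$ \cite{HX}.
A recent preprint of OpenAI \cite{OAI} removes it in every dimension (see also \cite{Ki}, \cite{Li}).

For singular $X$, Schwald showed that $B$ is a $\Q$-factorial klt Fano variety of Picard number 1 \cite{Sch}, so $B$ is rationally connected by \cite{Zh}.
It need not be a projective space.
Matsushita found a singular symplectic variety fibered over a finite quotient of a projective space \cite{Ma3}.
The weighted projective spaces $\P(1^{15},2^6,3)$ and $\P(1^n,2)$, $2\leq n\leq 10$, occur in the examples of Liu, Liu and Xu \cite{LLX} and of Carini \cite{Ca}.
However, in all the examples known to us the base is rational.
This leaves a natural candidate for the singular version of the theorem: is $B$ always birational to $\P^n$?

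The hypothesis of irreducibility is essential in this question.
If $S$ is an elliptic K3 surface and $\Gamma$ is a transitive group of permutations of $k$ letters, then $S^k/\Gamma$ has a unique symplectic form up to scalars, and it is fibered over $(\P^1)^k/\Gamma$.
For suitable $\Gamma$ this base is not rational, by Saltman's counterexample to Noether's problem \cite{Sa}.
But $S^k/\Gamma$ is covered by a product.
On an irreducible symplectic variety one has no such freedom in the choice of the group.

In this paper we answer the question in the negative.
As in \cite{Ma3}, the base is a quotient $\P^n/G$.
We detect its non-rationality by the unramified Brauer group $\Brnr$, following Artin and Mumford \cite{AM}, Saltman \cite{Sa} and Bogomolov \cite{Bo}.
The groups $G$ that we use have an abelian subgroup of prime index, and all their linear quotients have $\Brnr=0$.
The obstruction appears because the action on $\P^n$ is not linearizable, and it depends on a precise choice of the class of the projective representation.
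Non-rational quotients of projective spaces by small groups are known (see \cite{CHKK}, \cite{HKK}, and \cite{KT} for the general formalism).
What is new here is their realization as bases of Lagrangian fibrations.

We prove the following.

\begin{thmm}
Let $n\geq 7$. Assume that $p=2$ and $4\mid n+1$, or that $p=3$ and $9\mid n+1$.
Then there is a $\Q$-factorial terminal irreducible symplectic variety $X$ of dimension $2n$, with a Lagrangian fibration $X\to B$ such that $B$ is unirational and
$$\Brnr(B)\cong\Z/p.$$
In particular $B$ is not stably rational. More precisely, we have the following examples.
\begin{itemize}
\item[$i)$] If $p=2$ and $8\mid n+1$, or if $p=3$, then $X$ can be taken to be a finite quotient of a generalized Kummer variety. This $X$ also has a Lagrangian fibration with rational base.
\item[$ii)$] If $p=2$ and $8\mid n+1$, then $X$ can be taken to be a finite quotient of a manifold of $K3^{[n]}$ type, with Jacobians of curves of genus $n$ as general fibers.
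\item[$iii)$] If $p=2$ and $n+1\equiv 4 \pmod 8$, then $X$ can be taken to be a terminalization of a finite quotient of a relative Prym variety, with simple very general fiber.
\end{itemize}
\end{thmm}

\begin{proof}
\begin{itemize}
\item[$i)$] Theorem \ref{kummer}.
\item[$ii)$] Theorem \ref{fermat}.
\item[$iii)$] Theorem \ref{prym}.
\end{itemize}
\end{proof}

Section 1 singles out a type of projective action whose quotient has $\Brnr\cong\Z/p$.
Section 2 treats the quotient of an irreducible symplectic manifold by a group acting in this way on the base of a Lagrangian fibration.
Sections 3 and 4 produce such actions from an elliptic curve and from the Fermat quartic.
Section 5 reaches the remaining dimensions by means of relative Prym varieties.

\section{Brauer groups of quotients of projective spaces}

In this section we compute the unramified Brauer group of the quotients $\P^n/G$ that will serve as bases.

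\medskip

The group $\Brnr(W)$ of a variety $W$ is the Brauer group of a smooth projective model of $W$.
It is a stable birational invariant, and it vanishes if $W$ is stably rational \cite{CTS}.

For a finite group $G$ we set $H^2(G):=H^2(G,\C^*)$, written additively.
A class $\gamma\in H^2(G)$ corresponds to a central extension of $G$ by $\C^*$.
If $x,y\in G$ commute, the commutator of any two lifts of $x,y$ is a scalar, denoted by $\langle x,y\rangle_\gamma$.
This symbol is multiplicative in $\gamma$ and invariant under conjugation.
For fixed $y$, it is a character of the centralizer of $y$.
The class $\gamma$ vanishes on an abelian subgroup if and only if the symbol is trivial on it.

If $G$ acts on $\P(V)$, the \emph{class of the action} is the class of the pullback of the extension $GL(V)\to PGL(V)$.
If $G$ acts on a projective variety and preserves the isomorphism class of a line bundle $M$, the elements of $G$ together with their lifts to $M$ form a central extension of $G$ by $\C^*$.
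We denote its class by $\alpha(M)$.
It is additive in $M$ and compatible with equivariant pullback.
If $|M|\neq\emptyset$, it is the class of the action on $|M|$.

\begin{thm}[Bogomolov \cite{Bo}, see also \cite{CTS}]\label{bog}
Let $\Gamma\subset GL(V)$ be a finite group. Then $\Brnr(V/\Gamma)$ is isomorphic to the group $B_0(\Gamma)$ of classes in $H^2(\Gamma)$ which vanish on all abelian subgroups.
\end{thm}

We need the projective version of this formula (compare \cite{KT}).

\begin{lm}\label{formula}
Let $G\subset PGL(V)$ be a finite group and let $\alpha$ be the class of its action.
Let $R_\alpha\subset H^2(G)$ be the subgroup of the classes $\gamma$ such that, for all commuting $x,y\in G$,
$$\langle x,y\rangle_\alpha=1 \ \Longrightarrow\ \langle x,y\rangle_\gamma=1.$$
Then $\Brnr(\P(V)/G)\cong R_\alpha/\Z\alpha$.
\end{lm}

\begin{proof}
Let $\Gamma\subset GL(V)$ be any finite group with image $G$, and let $\mu_m$ be its subgroup of scalars.
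Then $V/\mu_m$ is $G$-birational to the total space of $\OO(-m)$, and this bundle descends to the quotient of the locus where $G$ acts freely.
Hence $V/\Gamma$ is birational to $\P(V)/G\times\A^1$, and
\begin{equation}\label{stable}
\Brnr(\P(V)/G)\cong B_0(\Gamma).
\end{equation}

Take as $\Gamma$ the preimage of $G$ in $SL(V)$.
By the exact sequence
$$\Hom(\mu_m,\C^*)\to H^2(G)\to H^2(\Gamma),$$
the kernel of the inflation map is $\Z\alpha$.
The commuting pairs of $\Gamma$ are exactly the lifts of the commuting pairs $x,y$ of $G$ with $\langle x,y\rangle_\alpha=1$.
So $R_\alpha$ is the preimage of $B_0(\Gamma)$ under inflation.

Finally, every class of $B_0(\Gamma)$ is inflated from $G$.
Indeed, in the corresponding extension $\widehat\Gamma$ the preimage of $\mu_m$ is central.
As $\C^*$ is divisible, this preimage splits as $\C^*\times\mu$ with $\mu\cong\mu_m$.
Then $\widehat\Gamma$ is the pullback of the extension $\widehat\Gamma/\mu$ of $G$.
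\end{proof}

Let $p$ be a prime, and consider a group
\begin{equation}\label{group}
G=T\rtimes\langle g\rangle,
\end{equation}
where $g$ has order $p$ and $T$ is a finite abelian $p$-group generated by two elements.
We write $T$ additively, and we denote by $g(t)$ the conjugate of $t\in T$ by $g$.
Let $Z\subset T$ be the subgroup fixed by $g$, and let
$$\nu:T\to Z,\qquad \nu(t)=t+g(t)+\dots+g^{p-1}(t).$$
A class $\gamma\in H^2(G)$ determines an alternating form $e_\gamma$ on $T$ and a character $\chi_\gamma$ of $Z$:
$$e_\gamma(t,t')=\langle t,t'\rangle_\gamma,\qquad \chi_\gamma(z)=\langle g,z\rangle_\gamma.$$
Since $g^p=1$, we have $\chi_\gamma^p=1$.

\begin{df}\label{critical}
A class $\alpha\in H^2(G)$, with $G$ as in (\ref{group}), is critical if
\begin{itemize}
\item[1)] $e_\alpha\neq 1$;
\item[2)] $e_\alpha(t,z)=1$ for all $t\in T$ and $z\in Z$;
\item[3)] $\chi_\alpha\neq 1$ and $\chi_\alpha\circ\nu=1$.
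\end{itemize}
\end{df}

\begin{lm}\label{classes}
Let $G$ be as in (\ref{group}).
\begin{itemize}
\item[$i)$] A class $\gamma\in H^2(G)$ is determined by $e_\gamma$ and $\chi_\gamma$. In particular $B_0(G)=0$.
\item[$ii)$] For every character $\chi$ of $Z$ with $\chi\circ\nu=1$, there is a class $\beta$ with $e_\beta=1$ and $\chi_\beta=\chi$.
\end{itemize}
\end{lm}

\begin{proof}
\begin{itemize}
\item[$i)$] Assume that $e_\gamma=1$ and $\chi_\gamma=1$. We show that the extension $\widehat G$ defined by $\gamma$ splits.
The preimage of $T$ is abelian, so there is a homomorphic section $s:T\to\widehat G$.
Choose a lift $\hat g$ of $g$ of order $p$. Then
$$\hat g\, s(t)\,\hat g^{-1}=\psi(t)\,s(g(t))$$
for a character $\psi$ of $T$, whose restriction to $Z$ is $\chi_\gamma=1$.
As $T/Z\cong(g-1)T$, we can write $\psi(t)=\phi(g(t)-t)$ for a character $\phi$ of $T$.
The section $s'=\phi s$ satisfies $\hat g\,s'(t)\,\hat g^{-1}=s'(g(t))$.
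Thus $s'$ and $\hat g$ split $\widehat G$.

\item[$ii)$] Extend $\chi$ to a character $\psi$ of $T$.
The $p$-th power of the automorphism $(\lambda,t)\mapsto(\lambda\psi(t),g(t))$ of $\C^*\times T$ is $(\lambda,t)\mapsto(\lambda\chi(\nu(t)),t)$, which is the identity.
The semidirect product $(\C^*\times T)\rtimes\Z/p$ is the required extension.
\end{itemize}
\end{proof}

\begin{thm}\label{brauer}
If $G$ acts faithfully on $\P^n$ with critical class $\alpha$, then $\Brnr(\P^n/G)\cong\Z/p$.
\end{thm}

\begin{proof}
By Lemma \ref{classes}, there is a unique class $\beta$ with $e_\beta=1$ and $\chi_\beta=\chi_\alpha$, and $p\beta=0$.
By Lemma \ref{formula}, it suffices to show that $\beta$ is a non-zero generator of $R_\alpha/\Z\alpha$.

Firstly, $\beta\in R_\alpha$.
Let $x,y\in G$ commute.
If both lie in $T$, then $\langle x,y\rangle_\beta=1$.
Otherwise, the abelian group $H$ generated by $x,y$ is generated by $H\cap T$ and by an element $tg$ with $t\in T$.
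Since $tg$ centralizes $H\cap T$, we have $H\cap T\subset Z$.
For $\gamma\in\{\alpha,\beta\}$ and $z,z'\in Z$, condition 2) gives
$$\langle z,z'\rangle_\gamma=1,\qquad \langle tg,z\rangle_\gamma=e_\gamma(t,z)\chi_\gamma(z)=\chi_\alpha(z).$$
So the symbols of $\alpha$ and $\beta$ coincide on $H$, and $\langle x,y\rangle_\beta=\langle x,y\rangle_\alpha$.

Secondly, $\beta\notin\Z\alpha$.
If $\beta=k\alpha$, then $e_\alpha^k=1$.
By 1), the order of $e_\alpha$ is a non-trivial power of $p$, so $p$ divides $k$.
Then $\chi_\alpha=\chi_\beta=\chi_\alpha^k=1$, which contradicts 3).

Thirdly, $\alpha$ and $\beta$ generate $R_\alpha$.
Let $\gamma\in R_\alpha$, let $t_1,t_2$ generate $T$, and let $m$ be the order of $e_\alpha(t_1,t_2)$.
From $e_\alpha(t_1,mt_2)=1$ we get $e_\gamma(t_1,t_2)^m=1$.
An alternating form on $T$ is determined by its value at $(t_1,t_2)$, so $e_\gamma$ is a power of $e_\alpha$.
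After subtracting a multiple of $\alpha$, we may assume that $e_\gamma=1$.
The condition defining $R_\alpha$, applied to the pairs $(g,z)$, shows that $\ker\chi_\alpha\subset\ker\chi_\gamma$.
Hence $\chi_\gamma=\chi_\alpha^j$ for some $j$, and $\gamma=j\beta$ by Lemma \ref{classes}.
\end{proof}

This obstruction is absent in low dimension, whatever the group.

\begin{lm}\label{small}
If $n\leq 4$, then $\Brnr(\P^n/G)=0$ for every finite $G\subset PGL_{n+1}(\C)$.
\end{lm}

\begin{proof}
The $\ell$-primary part of $B_0(\Gamma)$ injects into $B_0$ of a Sylow $\ell$-subgroup.
By (\ref{stable}), it is therefore enough to prove that $B_0(\Gamma)=0$ for an $\ell$-group $\Gamma\subset GL(V)$ with $\dim V=5$.
Every representation of an $\ell$-group is monomial.

If $\ell$ is odd, the image of $\Gamma$ in the symmetric group $S_5$ is cyclic.
So $\Gamma$ has an abelian normal subgroup with cyclic quotient, and such groups have $B_0=0$ by Lemma 4.9 of \cite{Bo}.

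If $\ell=2$, then $V=V'\oplus V''$ with $\dim V''=1$.
Hence $\P(V)/\Gamma$ is birational to $(V'\otimes {V''}^*)/\Gamma$, and so to $\P(V')/\Gamma\times\A^1$.
This variety is rational, because the fixed field of a finite $2$-group acting on $\C(x,y,z)$ by monomial automorphisms is rational \cite{KP}.
\end{proof}

\section{Quotients of smooth Lagrangian fibrations}

In this section we show that a critical class controls the singularities of the total space, as well as the Brauer group of the base.

\begin{lm}\label{norefl}
Let $G$ act faithfully on $\P^n$, $n\geq 2$, with critical class $\alpha$.
Then no element $h\neq 1$ of $G$ fixes a hyperplane pointwise.
\end{lm}

\begin{proof}
Such an element would have a unique isolated fixed point, which would be fixed by the centralizer of $h$.
The lifts of the elements of this centralizer would have a common eigenvector, so $\langle x,y\rangle_\alpha=1$ for all commuting $x,y$ in it.
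If $h\in T$, this contradicts $e_\alpha\neq 1$.
If $h=tg^j$ with $t\in T$ and $0<j<p$, then $h$ commutes with $Z$, and $\langle h,z\rangle_\alpha=\chi_\alpha(z)^j$ is not identically $1$.
\end{proof}

\begin{thm}\label{quotient}
Let $(Y,\sigma)$ be a projective irreducible symplectic manifold, with a Lagrangian fibration $f:Y\to\P^n$, $n\geq 2$.
Let $G$ act on $Y$ preserving $\sigma$, and act faithfully on $\P^n$ with critical class, so that $f$ is equivariant.
Set $X=Y/G$ and $B=\P^n/G$. Then
\begin{itemize}
\item[$i)$] $X$ is an irreducible symplectic variety with $\Q$-factorial terminal singularities;
\item[$ii)$] $X\to B$ is a Lagrangian fibration with the same general fibers as $f$, the base $B$ is unirational, and $\Brnr(B)\cong\Z/p$.
\end{itemize}
\end{thm}

\begin{proof}
\begin{itemize}
\item[$i)$] As a finite quotient, $X$ is $\Q$-factorial, and it is symplectic by Proposition 2.4 of \cite{B3}.

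Let $W$ be a component of the fixed locus in $Y$ of an element $h\neq 1$.
It is a symplectic submanifold, and $\dim f(W)\leq n-2$ by Lemma \ref{norefl}.
All components of all fibers of $f$ are Lagrangian \cite{Ma2}, so every subvariety of a fiber is isotropic.
In particular, the general fiber of $W\to f(W)$ has dimension at most $\frac12\dim W$. Hence
$$\dim W\leq 2\dim f(W)\leq 2n-4.$$
The age of a symplectic automorphism along a fixed component is half of the codimension.
So all ages are at least $2$, and $X$ is terminal by the Reid-Tai criterion.

The open set $Y^\circ$ on which $G$ acts freely is simply connected, and $Y^\circ/G$ is smooth.
By purity of the branch locus, a connected normal finite cover of $X$ which is \'etale in codimension 1 is \'etale over $Y^\circ/G$.
It is therefore $Y/G'$ for a subgroup $G'\subset G$.
Its reflexive forms are the $G'$-invariant holomorphic forms on $Y$, that is, the polynomials in $\sigma$.

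\item[$ii)$] The group $G$ acts freely on a dense open subset of $\P^n$, and over the image of this subset the fibers are those of $f$.
The base is dominated by $\P^n$, and its Brauer group is given by Theorem \ref{brauer}.
\end{itemize}
\end{proof}

\section{Generalized Kummer varieties}

In this section we find critical classes among the symmetries of an elliptic normal curve, and we lift these symmetries to a generalized Kummer variety.

\medskip

Set $N=n+1$. We consider two cases:
\begin{itemize}
\item[-] $p=2$, $8\mid N$, $E$ is any elliptic curve and $\zeta=-1$;
\item[-] $p=3$, $9\mid N$, $\zeta=e^{2\pi i/3}$ and $E=\C/\Z[\zeta]$.
\end{itemize}
Let $q$ be the largest power of $p$ dividing $N$, and let $D=\OO_E(N\cdot 0)$.
The translations by $E[q]$ and the multiplication by $\zeta$ preserve the isomorphism class of $D$.
For $c\in E[q]$, set
\begin{equation}\label{Gell}
T=(1-\zeta)E[q],\qquad g:x\mapsto\zeta x+c.
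\end{equation}
Since $1+\zeta+\dots+\zeta^{p-1}=0$, the automorphism $g$ has order $p$.
It acts by conjugation on the group of translations $T$ as $\zeta$.
So $G=T\rtimes\langle g\rangle$ is as in (\ref{group}), with $\nu=0$.
It acts faithfully on $|D|=\P^n$, because $D$ is very ample.
Its order is $32$ for $N=8$, and $81$ for $N=9$.

\begin{lm}\label{elliptic}
The group $Z$ is the kernel $E^\zeta$ of $1-\zeta$ on $E$.
For a suitable $c\in E[q]$, the class $\alpha(D)\in H^2(G)$ is critical.
\end{lm}

\begin{proof}
As $1-\zeta$ divides $p$ in $\Z[\zeta]$ and $p^2$ divides $q$, we have
$$E^\zeta\subset E[p]\subset pE[q]\subset T.$$
Hence $Z=E^\zeta$. This group has order $4$ if $p=2$, and order $3$ if $p=3$.

We compute the symbol of $\alpha(D)$ in the larger group $E[q]\rtimes\langle\zeta\rangle$.
On $E[q]$ it is the commutator pairing $e$ of the theta group of $D$.
This pairing is non-degenerate on $E[N]$ (Section 1 of \cite{Mum}), hence on its $p$-primary part $E[q]$.
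We now check the conditions of Definition \ref{critical}.

\begin{itemize}
\item[1)] An isotropic subgroup of $E[q]$ has order at most $q$.
On the other hand $|T|=q^2/|Z|>q$, because $q\geq 8$.
So $e$ is non-trivial on $T$.

\item[2)] The pairing $e$ is invariant under $\zeta$.
For $x\in E[q]$ and $z\in Z$ we get $e(\zeta x,z)=e(x,\zeta^{-1}z)=e(x,z)$.
Thus $e((1-\zeta)x,z)=1$.

\item[3)] Fix $z\in Z$, $z\neq 0$. We have $\langle g,z\rangle=e(c,z)\langle\zeta,z\rangle$.
By non-degeneracy, $e(c,z)$ is not constant in $c$.
So we can choose $c$ with $\langle g,z\rangle\neq 1$.
The remaining requirement holds because $\nu=0$.
\end{itemize}
\end{proof}

From now on, $c$ is as in Lemma \ref{elliptic}.
We let $G$ act on $A=E\times E$ by
\begin{equation}\label{action}
t(x,y)=(x+t,y)\quad (t\in T),\qquad g(x,y)=(\zeta x+c,\zeta^{-1}y).
\end{equation}
This action preserves the form $dx\wedge dy$.
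Let $Y\subset A^{[N]}$ be the generalized Kummer variety, that is, the fiber over $0$ of the sum map.
It is a projective irreducible symplectic manifold of dimension $2n$ \cite{B1}.

\begin{thm}\label{kummer}
$X=Y/G$ is a $\Q$-factorial terminal irreducible symplectic variety.
It has two Lagrangian fibrations $X\to B$ and $X\to B'$, where $B$ is unirational with $\Brnr(B)\cong\Z/p$, and $B'$ is rational.
\end{thm}

\begin{proof}
As $N$ annihilates $E[q]$, the action of $G$ on $A^{[N]}$ preserves $Y$.
It also preserves the symplectic form, which is induced by $dx\wedge dy$.

A divisor of degree $N$ on $E$ belongs to $|D|$ if and only if its sum is $0$.
So the two projections $A\to E$ induce morphisms $f,f':Y\to|D|$.
The fiber of $f$ over a reduced divisor $x_1+\dots+x_N$ is
$$\{(y_1,\dots,y_N)\in E^N:\ y_1+\dots+y_N=0\}\cong E^n,$$
and $\sum dx_k\wedge dy_k$ vanishes on it.
Hence $f$ is a Lagrangian fibration, and by symmetry so is $f'$.

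The morphism $f$ is equivariant for the action (\ref{Gell}).
By Lemma \ref{elliptic} and Theorem \ref{quotient}, we obtain the statements on $X$ and on $B=|D|/G$.

The morphism $f'$ is equivariant for the action in which $T$ acts trivially and $g$ acts as $\zeta^{-1}$.
It induces a Lagrangian fibration over $B'=|D|/\langle\zeta\rangle$, with general fiber $E^n/T$.
A cyclic action on a projective space is diagonalizable, so $B'$ is toric, hence rational.
\end{proof}

\begin{remark}
For $p=2$, the group $G$ acts trivially on $H^2(Y,\Q)$, so $b_2(X)=7$.
By the local Torelli theorem, $G$ acts on every fiber of the universal deformation of $Y$.
The fibration $f$ deforms over a hypersurface of the deformation space \cite{Ma4}, and a projective representation of a finite group is rigid.
So the same base $B$ occurs for the quotients of all these deformations.
\end{remark}

\section{Jacobians of curves on the Fermat quartic}

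In this section we obtain a critical class on a K3 surface, as the sum of the classes of a polarization and of an elliptic pencil.

\medskip

Let $S\subset\P^3$ be the surface $x_0^4+x_1^4+x_2^4+x_3^4=0$, with hyperplane class $H$. Consider the automorphisms
\begin{gather*}
u=\diag(i,-i,1,1),\qquad v=\diag(i,1,-i,1),\\
g:(x_0,x_1,x_2,x_3)\mapsto(x_1,x_0,x_3,x_2).
\end{gather*}
These matrices have determinant $1$ and preserve the equation, so they preserve the symplectic form of $S$.
In $PGL_4(\C)$, the elements $u,v$ generate a group $T\cong(\Z/4)^2$, which we write multiplicatively here, and
$$g\,u^av^b\,g^{-1}=u^{2b-a}v^{-b}.$$
Hence $G=T\rtimes\langle g\rangle$ is as in (\ref{group}) with $p=2$. Moreover $Z$ is generated by $u^2$ and $v^2$, and $\nu(T)$ is generated by $u^2$.

Squaring the coordinates gives a finite morphism of degree $8$ from $S$ onto a smooth quadric.
Its composition with one of the rulings is the morphism
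$$w=\frac{x_0^2+ix_1^2}{x_2^2+ix_3^2}=-\frac{x_2^2-ix_3^2}{x_0^2-ix_1^2}:\ S\to\P^1.$$
Let $F=w^*\OO(1)$.
The hyperplane class of the quadric pulls back to $2H$, so $H\cdot F=4$, and clearly $F^2=0$.

\begin{lm}\label{fermatclass}
Let $b\geq 1$ be odd and $L=H+bF$.
Then $L$ is very ample of genus $n=4b+3$, and $G$ acts faithfully on $|L|=\P^n$ with critical class.
\end{lm}

\begin{proof}
$L$ is the sum of a very ample class and a base point free one, and $L^2=4+8b=2n-2$.
This gives the first statement.

From the two expressions of $w$ we get
\begin{equation}\label{pencil}
w\circ u=-w,\qquad w\circ v=w\circ g=-1/w.
\end{equation}
So $w$ is equivariant, and $G$ preserves $F$ and $L$.
The action on $|L|$ is faithful because $L$ is very ample.

The symbol of $\alpha(H)$ is computed, up to inversion, by the given matrices.
The diagonal matrices commute with each other.
The matrix $g$ commutes with $u^2=\diag(-1,-1,1,1)$ and anticommutes with $v^2=\diag(-1,1,-1,1)$. Thus
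$$e_{\alpha(H)}=1,\qquad \chi_{\alpha(H)}(u^2)=1,\qquad \chi_{\alpha(H)}(v^2)=-1.$$
In the same way, the symbol of $\alpha(F)$ is computed by the action (\ref{pencil}) on $\P^1$.
There $u$ and $v$ lift to anticommuting matrices, and $Z$ acts trivially. Thus
$$e_{\alpha(F)}(u,v)=-1,\qquad \chi_{\alpha(F)}=1.$$

Since $b$ is odd, the class $\alpha=\alpha(H)+b\,\alpha(F)$ has $e_\alpha(u,v)=-1$ and $\chi_\alpha=\chi_{\alpha(H)}$.
Conditions 1) and 3) follow.
Condition 2) holds because $e_\alpha$ takes values in $\pm 1$ and $Z$ consists of squares.
\end{proof}

Let $Y$ be the moduli space of $H$-semistable sheaves on $S$ of rank $0$, first Chern class $L$ and Euler characteristic $1$.

\begin{thm}\label{fermat}
$X=Y/G$ is a $\Q$-factorial terminal irreducible symplectic variety of dimension $2n$.
The support map induces a Lagrangian fibration $X\to B=|L|/G$, whose general fibers are Jacobians of curves of genus $n$, and $\Brnr(B)\cong\Z/2$.
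Every positive $n\equiv 7\pmod 8$ occurs.
\end{thm}

\begin{proof}
Since the Euler characteristic is $1$, there are no strictly semistable sheaves, and $Y$ does not change under a small perturbation of $H$.
So $Y$ is a projective irreducible symplectic manifold of $K3^{[n]}$ type (\cite{Muk}, Theorem 8.1 of \cite{Yo}).
The support map $Y\to|L|$ is a Lagrangian fibration, with fiber $\operatorname{Pic}^n(C)$ over a smooth curve $C$ \cite{B2}.

The group $G$ preserves $H$ and $L$, so it acts on $Y$ by direct image, and the support map is equivariant.
Mukai's symplectic form is obtained from the Yoneda product, the trace and the symplectic form of $S$, hence it is $G$-invariant.
Now Lemma \ref{fermatclass} and Theorem \ref{quotient} apply.
\end{proof}

\begin{remark}
For $b=1$ we have $H^0(L)=H^0(H)\otimes H^0(F)$, by the base point free pencil trick.
So the smallest base is the quotient of $\P(\C^4\otimes\C^2)$ by an explicit group of order $32$.
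The class $\beta$ of Theorem \ref{brauer} is $\alpha(H)$.
\end{remark}

\section{Relative Prym varieties on a bielliptic surface}

In this section we treat the case $n+1\equiv 4\pmod 8$.
We replace a complete linear system on an abelian surface by an eigenspace of an antisymplectic involution, and the fibration by its Prym part.
The relative Prym construction is due to Markushevich and Tikhomirov \cite{MT}.
It was developed for K3 surfaces in \cite{ASF}, \cite{Mat1}, \cite{BCG}, and considered for abelian surfaces in \cite{Mat2}, \cite{Sh}.
We prove the properties that we need.

\medskip

We use the notation of Section 3 with $p=2$ and $N=8$.
So $D=\OO_E(8\cdot 0)$, $T=E[4]$, $Z=E[2]$, the class $\alpha=\alpha(D)$ is critical, and $G$ acts on $A=E\times E$ by (\ref{action}).
We fix an odd integer $b\geq 3$, and we now set
$$n=4b-1,\qquad L=D\boxtimes\OO_E(b\cdot 0).$$
Let $z_0$ be the non-zero element of $\ker\chi_\alpha\subset E[2]$, and let
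$$\tau(x,y)=(x+z_0,-y).$$
This is an antisymplectic involution without fixed points.
It commutes with $G$ and preserves the isomorphism class of $L$.
Let $\pi:A\to\Sigma=A/\tau$ be the quotient map onto the bielliptic surface $\Sigma$.
We choose a lift of $\tau$ to $L$ of order $2$. It defines a line bundle $M$ on $\Sigma$ with $\pi^*M=L$.
Via $\pi^*$, the linear system $|M|$ is a connected component of the fixed locus of $\tau$ in $|L|$.

\begin{lm}\label{bielliptic}
$M$ is very ample, and $G$ acts faithfully on $|M|=\P^n$ with critical class.
\end{lm}

\begin{proof}
$M$ is ample, $M^2=8b$ and $K_\Sigma$ is numerically trivial.
So $h^0(M)=4b$ by Riemann-Roch and Kodaira vanishing.

Let $\Gamma\subset\Sigma$ be a curve, and let $d_1,d_2$ be the degrees of $\pi^*\Gamma$ over the two factors of $A$. Then
$$M\cdot\Gamma=\tfrac12(8d_1+bd_2).$$
If $d_1>0$, this is at least $4$.
If $d_1=0$, then $\pi^*\Gamma$ is a $\tau$-invariant union of curves $\{x\}\times E$, so $d_2\geq 2$ and $M\cdot\Gamma\geq b$.
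Hence $M^2\geq 10$ and $M\cdot\Gamma\geq 3$ for every curve $\Gamma$.
By Reider's theorem \cite{Re} applied to $M-K_\Sigma$, the bundle $M$ is very ample.

The group $G\times\langle\tau\rangle$ acts on the second factor of $A$ through a cyclic group, which has trivial $H^2$.
So the class of $L$ in $H^2(G\times\langle\tau\rangle)$ is that of $D$.
On the first factor $\tau$ acts as the central element $z_0$ of $G$.
Therefore $\langle h,\tau\rangle_{\alpha(L)}=\langle h,z_0\rangle_\alpha$ for all $h\in G$.
This character of $G$ is trivial on $T$ by condition 2), and on $g$ by the choice of $z_0$.
Hence the lifts to $L$ of the elements of $G$ commute with the lift of $\tau$, and they descend to $M$.
It follows that $G$ preserves $M$ and that $\alpha(M)=\alpha$.

Since $\tau\notin G$, the group $G$ acts faithfully on $\Sigma$, hence on $|M|$.
\end{proof}

The class of $L$ is primitive, because $b$ is odd.
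Consider the moduli space of sheaves on $A$ with Mukai vector $(0,L,-8b)$, stable for a generic polarization.
It contains the sheaves $\OO_C$, for $C$ in the open set $U\subset|L|$ of smooth curves.
Let $Y$ be the fiber of its Albanese map containing these sheaves.
By Theorem 0.2 of \cite{Yo}, $Y$ is a projective irreducible symplectic manifold, and its symplectic form $\sigma$ is the restriction of Mukai's form.
The support map $f:Y\to|L|$ is a Lagrangian fibration, of the kind studied in \cite{Deb}.
Its restriction $Y_U\to U$ is the abelian scheme with fibers
$$K_C=\ker(J(C)\to A).$$

The group $G\times\langle\tau\rangle$ acts on $Y_U$ by direct image of divisors of degree $0$.
It commutes with the fiberwise inversion $j$. We set
$$\eta=j\circ\tau,\qquad \widetilde G=G\times\langle\eta\rangle.$$

\begin{lm}\label{model}
\begin{itemize}
\item[$i)$] $\widetilde G$ preserves $\sigma$.
\item[$ii)$] There is a projective symplectic variety $\overline Y\to|L|$, equal to $Y_U$ over $U$, to which the action of $\widetilde G$ extends regularly.
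\end{itemize}
\end{lm}

\begin{proof}
\begin{itemize}
\item[$i)$] By the naturality of Mukai's form, $G$ preserves $\sigma$ and $\tau$ changes its sign.
Since $j$ is a birational automorphism of $Y$, we have $j^*\sigma=\lambda\sigma$ for a constant $\lambda$.
At a point of the zero section, $j$ acts as $1$ on the tangent space to the section and as $-1$ on the tangent space to the fiber.
The form $\sigma$ pairs these two spaces perfectly, because the fiber is Lagrangian.
So $\lambda=-1$, and $\eta^*\sigma=\sigma$.

\item[$ii)$] As $K_Y=0$, the elements of $\widetilde G$ act on $Y$ as isomorphisms in codimension 1.
Let $\Delta$ be the sum of the $\widetilde G$-translates of an effective ample divisor.
It is invariant and big, and it is relatively ample over $U$.
For small rational $\epsilon>0$ the pair $(Y,\epsilon\Delta)$ is klt.
By Theorem 1.2 of \cite{BCHM}, it has a log canonical model over $|L|$, namely
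$$\overline Y=\Proj\bigoplus_{m\geq 0}f_*\OO_Y(m\Delta).$$
This is a normal projective variety, equal to $Y_U$ over $U$.
The group $\widetilde G$ acts on the sheaf of algebras, compatibly with its action on $|L|$, so it acts regularly on $\overline Y$.

The inverse of $Y\dashrightarrow\overline Y$ contracts no divisors.
Hence $\sigma$ is a symplectic form on $\overline Y$ outside a subset of codimension 2, and thus on the whole smooth locus.
It extends to every resolution, because it is holomorphic on the smooth projective model $Y$.
\end{itemize}
\end{proof}

Let $U'=U\cap|M|$.
A curve $C\in U'$ has genus $8b+1$ and is an \'etale double cover of a curve of genus $4b+1$, so its Prym variety has dimension $4b$.
The involution $\eta$ acts on $K_C$ as $-\tau_*$.
Let $P_C\subset K_C$ be the identity component of its fixed locus.
Denoting anti-invariant parts by a minus sign, we have
\begin{equation}\label{vanishing}
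H_1(P_C,\Q)=\ker\big(H_1(C,\Q)^-\to H_1(A,\Q)^-\big).
\end{equation}
The map in (\ref{vanishing}) is surjective, and its target has dimension $2$.
So $P_C$ is an abelian subvariety of codimension 1 of the Prym variety, and $\dim P_C=n$.
The varieties $P_C$ form an abelian scheme $\PP^\circ\to U'$, which is a connected component of the fixed locus of $\eta$ in $Y_U$.

\begin{df}
We call relative Prym variety of $|M|$ the normalization $\PP$ of the closure of $\PP^\circ$ in $\overline Y$.
\end{df}

\begin{lm}\label{Psympl}
$\PP$ is a projective symplectic variety of dimension $2n$, on which $G$ acts preserving the symplectic form.
The morphism $\PP\to|M|$ is equivariant, and its fibers over $U'$ are Lagrangian.
\end{lm}

\begin{proof}
As a component of the fixed locus of a symplectic involution, $\PP^\circ$ is a symplectic submanifold of $Y_U$.
Its fibers are isotropic, because they lie in fibers of $f$, and they have half of its dimension.

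The quotient $\overline Y/\eta$ is symplectic by Proposition 2.4 of \cite{B3}.
The singular locus of its open subset $Y_U/\eta$ is the image of the fixed locus of $\eta$.
Hence $\PP$ is the normalization of an irreducible component of the singular locus of $\overline Y/\eta$.
By Theorem 2.3 of \cite{Ka}, the normalization of an irreducible component of the singular locus of a symplectic variety is again symplectic, for the form defined by the Poisson structure.
Near a point of $\PP^\circ$, the equivariant Darboux theorem identifies $Y_U/\eta$ with a product of an open subset of $\PP^\circ$ and a germ $\C^{2k}/\pm 1$.
So this form is the restriction of $\sigma$.

Finally, $G$ commutes with $\eta$ and preserves $U'$ and the zero section. So it preserves $\PP^\circ$, and it acts on $\PP$.
\end{proof}

\begin{lm}\label{simple}
The family $\PP^\circ\to U'$ is not isotrivial, and its very general fiber is simple.
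\end{lm}

\begin{proof}
Let $V$ be the space (\ref{vanishing}).
The intersection form is non-degenerate on $V$, because $P_C$ is an abelian subvariety of $J(C)$.
We show that the monodromy group is Zariski dense in $Sp(V)$.

Choose a general Lefschetz pencil in the very ample linear system $|M|$.
The loops around its singular members generate $\pi_1(U')$.
They are conjugate in this group, since the dual variety of $\Sigma$ is irreducible.
The pullback to $A$ of the $k$-th singular member has two nodes, with disjoint vanishing cycles $\delta_k$ and $\tau\delta_k$.
By Lefschetz theory, these cycles span the kernel of $H_1(C,\Q)\to H_1(A,\Q)$.
So the classes $\varepsilon_k=\delta_k-\tau\delta_k$ span $V$.
By the Picard-Lefschetz formula, the $k$-th loop acts on $V$ as the transvection
$$x\mapsto x\pm\tfrac12(x\cdot\varepsilon_k)\,\varepsilon_k.$$
In particular, the $\varepsilon_k$ are conjugate up to sign under the monodromy group.

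A non-zero invariant subspace of $V_\C$ contains a vector $x$ with $x\cdot\varepsilon_k\neq 0$ for some $k$.
It then contains $\varepsilon_k$, and hence all of $V_\C$.
So the Lie algebra generated by the maps $x\mapsto(x\cdot\varepsilon_k)\varepsilon_k$ acts irreducibly.
An irreducible Lie subalgebra of $\mathfrak{sp}(V_\C)$ generated by maps of this form is the whole of $\mathfrak{sp}(V_\C)$, by Lemma 5.11 of \cite{Del}.
This proves the density.

The monodromy is infinite, so the family is not isotrivial.
An endomorphism of a very general fiber commutes with a subgroup of finite index of the monodromy group, so it is a scalar.
Hence this fiber is simple.
\end{proof}

To conclude we use the following criterion of Liu, Liu and Xu.

\begin{thm}[Proposition 3.5 of \cite{LLX}, see also Proposition 2.14 of \cite{Mar}]\label{criterion}
Let $X$ be a projective symplectic variety, with a surjective morphism onto a normal projective variety whose general fibers are Lagrangian.
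If the morphism is not isotrivial and its very general fiber is a simple abelian variety, then $X$ is irreducible symplectic.
\end{thm}

\begin{thm}\label{prym}
Let $X\to\PP/G$ be a $\Q$-factorial terminalization.
Then $X$ is an irreducible symplectic variety of dimension $2n$.
The morphism $X\to B=|M|/G$ is a Lagrangian fibration with simple very general fiber, and $\Brnr(B)\cong\Z/2$.
Every $n\geq 11$ with $n\equiv 3\pmod 8$ occurs.
\end{thm}

\begin{proof}
By Lemma \ref{Psympl} and Proposition 2.4 of \cite{B3}, $\PP/G$ is symplectic, so it has canonical singularities.
By Corollary 1.4.3 of \cite{BCHM}, it has a projective $\Q$-factorial terminalization $X$, which is symplectic because it is crepant.

Let $B^\circ$ be the image of the open subset of $U'$ on which $G$ acts freely.
Over $B^\circ$ the variety $\PP/G$ is smooth, so it coincides with $X$, and its fibers are the Lagrangian abelian varieties $P_C$.
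As $B$ is normal, $X\to B$ has connected fibers.
By Lemma \ref{simple} and Theorem \ref{criterion}, $X$ is irreducible symplectic.
By Lemma \ref{bielliptic} and Theorem \ref{brauer}, $\Brnr(B)\cong\Z/2$.
\end{proof}

\begin{remark}
For $n\leq 2$ the base of a Lagrangian fibration of an irreducible symplectic variety is rational, since it is rationally connected.
By Lemma \ref{small}, the obstruction used here vanishes for all finite quotients of $\P^3$ and $\P^4$.
We do not know whether non-rational bases exist for $3\leq n\leq 6$.
Our construction relies on taking a finite quotient, and we do not address irreducible symplectic varieties whose smooth locus is simply connected.
\end{remark}

\end{document}
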